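\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}_2}

\begin{document}
\title{Counting small covers over cubes without determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Choi's theorem that the Davis--Januszkiewicz
equivalence classes of small covers over an $n$-cube are in bijection with the
acyclic digraphs on $n$ labeled nodes. The proof evaluates one linear form and
looks at a shortest cycle. It needs no determinants, no triangular forms and no
induction. The same argument counts the small covers over a product of
simplices.
\end{abstract}

\maketitle
\tableofcontents

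\section{Introduction}

Fix an $n$-dimensional simple convex polytope $P$, and write $\mathcal F(P)$
for its set of facets. A map $\lambda:\mathcal F(P)\to\ZZ^n$ is
\emph{non-singular}, or a \emph{characteristic function}, if at each vertex of
$P$ its values on the $n$ facets through that vertex form a basis of $\ZZ^n$.
Otherwise it is \emph{singular}. The characteristic functions form a set
$cf(P)$, on which $GL(n,\ZZ)$ acts by composition.

A \emph{small cover} over $P$ is a closed $n$-manifold with a locally standard
$\ZZ^n$-action and orbit space $P$. Two of them are \emph{D-J equivalent} if
some homeomorphism between them covers the identity of $P$ and is equivariant
up to an automorphism of $\ZZ^n$. Over the relative interior of a facet $F$ the
isotropy group has a single nonzero element $\lambda(F)$, and this defines the
characteristic function of the small cover. Like the earlier proofs, ours
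starts from the classification of Davis and Januszkiewicz, which holds for
every $P$. It is the only result that we quote without proof.

\begin{theorem}[{\cite[Section 1.5 and Proposition 1.8]{DJ}}]\label{thm:DJ}
Sending a small cover to its characteristic function induces a bijection from
the set of D-J equivalence classes of small covers over $P$ to the set of
$GL(n,\ZZ)$-orbits in $cf(P)$.
\end{theorem}

In \cite[Theorem 2.2]{Choi}, Choi matched the D-J classes over the cube $I^n$
with the acyclic digraphs on $n$ labeled nodes. That proof has three parts.
First, non-singularity is translated into the condition that all principal
minors of a matrix equal $1$. Second, the nodes of an acyclic digraph are
ordered so that this matrix becomes triangular, which gives one implication.
Third, the converse is taken from a normal form lemma of Masuda and Panov
\cite[Lemma 3.3]{MP}, which goes back to Dobrinskaya \cite{Dob} and is proved
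by induction on the size of the matrix. The later accounts \cite{CMO,GG} rest
on the same lemma or on Choi's theorem, and \cite[Lemma 5.1]{CMS} extends the
lemma to products of simplices.

We keep Choi's bijection and dispense with all three parts. Testing the vectors
at a vertex against a linear form turns singularity directly into a parity
condition on a set of nodes, and such a set exists exactly when the digraph has
a cycle. The ingredients are elementary and have precedents, which are credited
in Remark~\ref{rem:credit}.

Section~\ref{sec:cube} contains the proof for the cube. In
Section~\ref{sec:product} we run the same proof for a product of simplices.

\section{Cycles and singular vertices}

\subsection{The cube}\label{sec:cube}
Number the facets of $I^n$ as $F_1,\dots,F_{2n}$, with $F_{n+j}$ opposite to
$F_j$. A vertex of $I^n$ amounts to a choice of one facet from each opposite
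pair. Let $e_1,\dots,e_n$ be the standard basis of $\ZZ^n$, and put
$[n]=\{1,\dots,n\}$.

A \emph{digraph} on $[n]$ is any set of ordered pairs $i\to j$ with
$i,j\in[n]$, called edges. We allow loops $j\to j$ and count them as cycles of
length $1$. Cycles are always directed, and a digraph without cycles is
\emph{acyclic}. To each digraph $G$ on $[n]$ we attach the map
$\lambda_G:\mathcal F(I^n)\to\ZZ^n$ given by
\[
  \lambda_G(F_j)=e_j,\qquad
  \lambda_G(F_{n+j})=e_j+\sum_{i\,:\,i\to j}e_i \qquad (j\in[n]).
\]

\begin{theorem}[Choi]\label{thm:main}
The assignment $G\mapsto\lambda_G$ induces a bijection from the acyclic
digraphs on $[n]$ to the D-J equivalence classes of small covers over $I^n$.
In particular, these two sets have the same number of elements.
\end{theorem}

\begin{proof}
Since $F_1,\dots,F_n$ meet at a vertex, each $GL(n,\ZZ)$-orbit in $cf(I^n)$
contains exactly one map with $\lambda(F_j)=e_j$ for all $j\in[n]$. Every map
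with these values equals $\lambda_G$ for exactly one digraph $G$. By
Theorem~\ref{thm:DJ}, it remains to show that $\lambda_G$ is singular if and
only if $G$ has a cycle.

A list of $n$ vectors in $\ZZ^n$ fails to be a basis if and only if some
nonzero linear form vanishes on all of them. So $\lambda_G$ is singular if and
only if some nonzero form vanishes, for each $j$, on $\lambda_G(F_j)$ or on
$\lambda_G(F_{n+j})$. The nonzero forms are $f_T(x)=\sum_{i\in T}x_i$ with
$\emptyset\ne T\subseteq[n]$. For $j\notin T$ we have $f_T(\lambda_G(F_j))=0$,
while for $j\in T$ we have, in $\ZZ$,
\[
  f_T(\lambda_G(F_j))=1,\qquad
  f_T(\lambda_G(F_{n+j}))=1+\#\{i\in T: i\to j\}.
\]
Hence $\lambda_G$ is singular if and only if there is a nonempty set $T$ such
that
\begin{equation}\label{eq:odd}
  \text{every node of $T$ receives an odd number of edges from $T$.}
\end{equation}

Given such a $T$, we can walk backwards along edges inside $T$ forever, so $G$
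has a cycle. Conversely, if $G$ has a cycle, let $T$ be the node set of a
shortest one. Any further edge $i\to j$ with $i,j\in T$, followed by the path
from $j$ to $i$ along the cycle, would form a shorter cycle. So every node of
$T$ receives exactly one edge from $T$, and \eqref{eq:odd} holds.
\end{proof}

\begin{example}
Let $n=3$, and let $G$ have the edges $1\to2$, $2\to3$, $3\to1$ and $2\to1$.
The shortest cycle gives $T=\{1,2\}$. The form $x_1+x_2$ vanishes on
$\lambda_G(F_4)=e_1+e_2+e_3$, $\lambda_G(F_5)=e_1+e_2$ and
$\lambda_G(F_3)=e_3$. Thus $\lambda_G$ is singular at the vertex
$F_4\cap F_5\cap F_3$.
\end{example}

\begin{remark}
The matrix version of the theorem now follows as a consequence. Let $A(G)$ be
the adjacency matrix of $G$ and $E_n$ the identity matrix. The values of
$\lambda_G$ are the columns of $(E_n\mid E_n+A(G))$, so our bijection is the one
in \cite{Choi}. Consider the vertex that lies on $F_{n+j}$ for $j\in S$ and on
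$F_j$ for $j\notin S$. The determinant of the values there is the principal
minor of $E_n+A(G)$ indexed by $S$. Therefore $G\mapsto E_n+A(G)$ is a bijection
from the acyclic digraphs on $[n]$ to the $n\times n$ matrices over $\ZZ$ whose
principal minors all equal $1$. This is the form in which the theorem is applied
in \cite[Sections 3 and 4]{Choi}.
\end{remark}

\begin{remark}\label{rem:credit}
That a shortest cycle has no chords is a standard fact, and chordless cycles are
a classical tool for principal minors; see Engel and Schneider \cite{ES}. The
proof of \cite[Lemma 3.3]{MP} also ends by extracting such a cycle. One can
shorten Choi's proof by using a shortest cycle in place of that lemma. The
shortened proof still needs the translation into minors, the ordering of an
acyclic digraph, and the determinants of a triangular matrix and of the matrix
of a cycle. None of these occurs in the proof above.

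Condition \eqref{eq:odd} has appeared in a different subject. Weber and
G\"artner \cite[Section 2.1]{WG} use the fact that it forces a cycle to verify
that Matou\v{s}ek's orientations of the cube are unique sink orientations, and
they remark on the converse for orientations obtained by flipping facets. We
therefore claim no novelty for the graph-theoretic step. Our contribution is to
read \eqref{eq:odd} directly off the definition of a characteristic function,
so that this step gives both directions of Theorem~\ref{thm:main} at once.
\end{remark}

\subsection{Products of simplices}\label{sec:product}
Now let $P=\Delta^{n_1}\times\dots\times\Delta^{n_l}$, where each $n_i\ge1$ and
$n=n_1+\dots+n_l$. The facets of $P$ fall into $l$ families
$\{F^i_0,\dots,F^i_{n_i}\}$, one for each factor. A vertex of $P$ amounts to a
choice of all but one facet from each family. Write
$\ZZ^n=V_1\oplus\dots\oplus V_l$, where $V_i$ has basis
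$e^i_1,\dots,e^i_{n_i}$, and let $x^i_k$ be the coordinate form dual to $e^i_k$.

For an array $a=(a_{ij})_{i,j\in[l]}$ with $a_{ij}\in V_i$, define
\[
  \lambda_a(F^j_k)=e^j_k\quad(1\le k\le n_j),\qquad
  \lambda_a(F^j_0)=\sum_{k=1}^{n_j}e^j_k+\sum_{i=1}^l a_{ij}.
\]
Let $G_a$ be the digraph on $[l]$ that has the edge $i\to j$ exactly when
$a_{ij}\ne0$. The formula in the next theorem is due to Choi
\cite[Section 2.2]{Choi}, and its bijective form is in \cite{GG}.

\begin{theorem}
The assignment $a\mapsto\lambda_a$ induces a bijection from the arrays with
$G_a$ acyclic to the D-J equivalence classes of small covers over $P$. Hence the
number of these classes is
\[
  \sum_{G}\ \prod_{i=1}^l\,(2^{n_i}-1)^{\operatorname{outdeg}_G(i)},
\]
where $G$ runs over the acyclic digraphs on $[l]$.
\end{theorem}

\begin{proof}
The facets $F^j_k$ with $k\ge1$ meet at a vertex, so each $GL(n,\ZZ)$-orbit in
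$cf(P)$ contains $\lambda_a$ for exactly one array $a$. We show that
$\lambda_a$ is singular if and only if $G_a$ has a cycle.

The map $\lambda_a$ is singular if and only if there is a nonzero form $f$ such
that $f\circ\lambda_a$ is nonzero on at most one facet of each family. On the
facets $F^j_k$ with $k\ge1$, this requirement says that
$f=\sum_{i\in T}x^i_{k_i}$ for some nonempty $T\subseteq[l]$ and some indices
$1\le k_i\le n_i$. A family with $j\notin T$ then imposes no further condition.
For $j\in T$ the form is already nonzero on $\lambda_a(F^j_{k_j})$, so it must
vanish on $\lambda_a(F^j_0)$. Hence $\lambda_a$ is singular if and only if $T$
and the $k_i$ can be chosen so that
\begin{equation}\label{eq:odd2}
  \sum_{i\in T}x^i_{k_i}(a_{ij})=1\qquad\text{for every } j\in T.
\end{equation}

If \eqref{eq:odd2} holds, then every node of $T$ receives an edge from $T$, so
$G_a$ has a cycle. Conversely, let $T$ be the node set of a shortest cycle of
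$G_a$. For each edge $i\to j$ of this cycle, choose $k_i$ with
$x^i_{k_i}(a_{ij})=1$. As before, there are no other edges inside $T$, so each
sum in \eqref{eq:odd2} has exactly one nonzero term, and \eqref{eq:odd2} holds.

Theorem~\ref{thm:DJ} now gives the bijection. To specify an array with a given
digraph $G$, we choose one of the $2^{n_i}-1$ nonzero vectors of $V_i$ for each
edge leaving $i$. This gives the formula.
\end{proof}

\end{document}
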